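\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title[The central limit theorem for all coefficients]{The central limit
theorem for all coefficients on dense subsets of an orthogonal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rmk}{\medskip\noindent{\bf Remark.}\ \ }

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{bour}{Bourgain's Theorem}

\begin{document}

\begin{abstract}
We determine the exponents for which a bounded orthogonal system has a
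subsystem on which every sum with small coefficients is nearly Gaussian,
possibly with a random variance. Out of any $N$ functions, a random choice of
$N^{1-\ve}$ has this property, simultaneously for all coefficients. Below the
exponent $D/(D+1)$ the variance is the square function of a partition into sets
of at most $D$ elements, and each of these exponents is sharp. For the
trigonometric system we obtain infinite sequences of frequencies
$n_k=O(k^{1+\ve})$ all of whose limit laws are Gaussian mixtures. No sequence
with $n_k=k^{1+o(1)}$ has this property.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\vp_1,\ldots,\vp_N$ be mutually orthogonal complex functions on a
probability space, with $|\vp_a|\le1$. We call such a family a bounded system.
Given complex coefficients $c_a$ and a set of indices $A$, write
\[
X_A:=\sum_{a\in A}\Re(c_a\vp_a).
\]
Coefficients will always satisfy $\sum|c_a|^2\le1$.

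\begin{defn}
A Gaussian mixture is the law of $\sigma Z$, where $Z$ is a standard normal
variable and $\sigma\ge0$ is independent of $Z$. We denote by $\cm_s$ the set
of Gaussian mixtures with $\sigma^2\le s$.
\end{defn}

\begin{defn}
Let $n_1<n_2<\cdots$ be positive integers. A limit law of $(n_k)$ is a weak
limit of the distributions on $[0,1]$ of finite sums
$\sum_k\Re(c_ke^{2\pi in_kx})$, taken along a sequence of coefficient vectors
for which $\max|c_k|\to0$.
\end{defn}

It is classical that a very thin subsystem obeys the central limit theorem for
every choice of small coefficients. Our purpose is to find out how thin it has
to be. It turns out that almost no thinning is needed.

\begin{thm}\label{main}
Given an integer $D\ge1$ and $\kappa,\eta\in(0,1)$, there is a number $n_0$
with the following property. Let $\vp_1,\ldots,\vp_N$ be a bounded system, and
let $R$ contain each index $a$ independently with probability $p_a$, where
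\begin{equation}\label{density}
\sum_ap_a^{D+1}\le N^{-\kappa}.
\end{equation}
Then, with probability at least $1-2/N$, for every choice of coefficients there
is a partition $R=C_0\cup C_1\cup\cdots\cup C_l$, with $|C_0|\le n_0$ and
$|C_j|\le D$ for $j\ge1$, such that
\[
\left|\int e^{i\lambda X_R}-\int e^{i\lambda X_{C_0}-\lambda^2\sigma^2/2}\right|
\le\eta\quad\text{for }|\lambda|\le1/\eta,
\qquad\text{where }\sigma^2:=\sum_{j\ge1}X_{C_j}^2 .
\]
\end{thm}

\rmk {\it For a uniform random set of expected size $N^\beta$, condition
\eqref{density} holds for some $\kappa$ exactly when $\beta<D/(D+1)$. Thus
every $\beta<1$ is covered. We have $\sigma^2\le D$ everywhere and
$|X_{C_0}|\le n_0\max|c_a|$, so the law of $X_R$ is close to $\cm_D$ whenever
the coefficients are small. The coefficients are chosen after $R$, and may
vanish on most of it.}

\begin{thm}\label{seq}
For every integer $D\ge1$ and every $\gamma>1+1/D$ there is a sequence
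$n_k=O(k^\gamma)$ all of whose limit laws belong to $\cm_D$.
\end{thm}

No other way of selecting the subsystem reaches the exponent $1$, or improves
the exponents in Theorem~\ref{main}.

\begin{thm}\label{sharp}\
\begin{enumerate}
\item If $\liminf\log n_k/\log k=1$, then $(n_k)$ has a limit law that is not a
Gaussian mixture.
\item For infinitely many $N=2^r$, let $R_N$ be a subset of the $N$ Walsh
functions, with $|R_N|/N^{D/(D+1)}\to\infty$. Then there are sums $X_{R_N}$
with $\max|c_a|\to0$ whose laws have a limit point outside $\cm_D$.
\end{enumerate}
\end{thm}

The theorems can be read as follows. A dense set of frequencies contains many
translates of some small pattern. If one puts the same polynomial $g$ on each
translate, the sum looks like $g$ times a Gaussian. Theorem~\ref{main} says
that in a random set this is the only way to depart from the normal law with
small coefficients. The much more numerous longer relations among the
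frequencies have no effect on the limiting distribution, although they make the
high moments as large as a power of $N$.

\medskip

The subject begins with Salem and Zygmund \cite{sz}, who proved the central
limit theorem with arbitrary coefficients for Hadamard lacunary frequencies.
Morgenthaler \cite{morg} showed that every uniformly bounded orthonormal
sequence has a subsequence with a Gaussian mixture as limit. This became an
instance of the subsequence principle \cite{gap,aldous}, which gives no bound
on the growth of the subsequence. If the coefficients are fixed in advance,
much denser sequences are allowed; see Erd\H os \cite{erdos}, Berkes
\cite{berkes}, Bobkov and G\"otze \cite{bg} and Fukuyama \cite{fuk}. The
closest earlier work that we know is that of Aistleitner, Berkes and Tichy
\cite{abt}. They obtain limit theorems valid after every rearrangement for
random sequences growing barely faster than any power, and leave the polynomial
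range open. Such uniform results rest on counting solutions of linear equations
of every length, that is, on moments. Moments cannot work at polynomial
density: a set on which the $L^p$ and $L^2$ norms are equivalent, $p>2$, has
only $O(N^{2/p})$ elements below $N$ \cite{rudin}.

For random sets of polynomial size, the basic result valid for all
coefficients is an estimate of norms \cite{bourgain}. Other proofs are in
\cite{tal,bik}. We shall use it in Sections~\ref{seq-section}
and~\ref{appl-section}, but not in the proof of Theorem~\ref{main}.

\begin{bour}
Let $p>2$, and let $R$ be a random subset of a bounded system, chosen
independently with $p_a\le N^{2/p-1}$. The best constant $K$ in the inequality
$\|\sum_{a\in R}c_a\vp_a\|_p\le K(\sum|c_a|^2)^{1/2}$ satisfies $\E K\le C_p$.
\end{bour}

Theorem~\ref{main} identifies the distribution of the sums that this theorem
bounds. Its proof removes a few terms at a time, as in Lindeberg's method. To
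find terms that can be removed, we describe $e^{i\lambda X}$ by a small random
sample of its factors and take a union bound over samples. Union bounds of this
kind are familiar from \cite{bourgain} and from the container method of
combinatorics. Here the sample is a very poor approximation, and what we use in
place of closeness is a form of Jensen's inequality for subharmonic functions.
Its proof is a replacement argument for polynomials with small influences, as
in \cite{moo}. We also use Bonami's fourth moment inequality \cite{bonami} and
Maurey's sampling argument \cite{pisier}. We make no attempt to obtain a good
value of $n_0$.

Section~\ref{jensen-section} contains the Jensen inequality, and
Section~\ref{random-section} the two properties of $R$ that we need.
Theorems~\ref{main}, \ref{seq} and \ref{sharp} are proved in
Sections~\ref{main-section}, \ref{seq-section} and \ref{sharp-section}. In
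Section~\ref{appl-section} we deduce explicit constants in Bourgain's
inequality for sums with small coefficients.

\section{A Jensen inequality for sparse multipliers}\label{jensen-section}

Fix $t\in(0,1/5]$ and put $v=2/t$. Let $\xi$ be the complex random variable
that vanishes with probability $1-t$ and takes each of the values
\[
\xi_\pm=\frac{1\pm i\sqrt{1-t}}{t}
\]
with probability $t/2$. Then $\E\xi=\E\xi^2=1$, and so
\begin{equation}\label{xi}
\E(\xi-1)=0,\qquad\E(\xi-1)^2=0,\qquad|\xi|\le v,\qquad|\xi-1|\le v.
\end{equation}
To second order, $\xi$ thus behaves like a uniform point on a circle centered
at $1$, although it is usually zero.

Let $W$ be a finite set and let $\boldsymbol\xi=(\xi_b)_{b\in W}$ consist of
independent copies of $\xi$. A \emph{hybrid} is a vector obtained from
$\boldsymbol\xi$ by replacing a fixed set of coordinates by $1$. We consider
polynomials
\[
P(z)=\sum_{S\subset W}p_S\prod_{b\in S}(z_b-1).
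\]

\begin{lem}\label{bonami}
For every hybrid $\boldsymbol\xi'$,
\[
\left(\E|P(\boldsymbol\xi')|^4\right)^{1/2}\le\sum_S(2v)^{2|S|}|p_S|^2 .
\]
\end{lem}

\begin{proof}
If $\E w=0$ and $|w|\le r$, then
\[
\E|p+w|^4\le|p|^4+6|p|^2r^2+4|p|r^3+r^4\le(|p|^2+4r^2)^2 .
\]
Writing $P=P_0+(z_b-1)P_1$ and using the triangle inequality in $L^2$, we get
$\|P\|_4^2\le\|P_0\|_4^2+4v^2\|P_1\|_4^2$. The lemma follows by induction on
$|W|$.
\end{proof}

\begin{lem}\label{jensen}
Let $r>0$ and $\Psi(z)=\log(1+|z|^2/r^2)$. With an absolute constant $A$,
\[
\Psi(P(\one))\le\E\Psi(P(\boldsymbol\xi))+A\frac{v^3}{r^3}\sum_{b\in W}
\max_{\boldsymbol\xi'}\E|\partial_bP(\boldsymbol\xi')|^3,
\]
where the maximum is over all hybrids.
\end{lem}

\begin{proof}
The third derivatives of $\log(1+|z|^2)$ are bounded, so
\[
\Psi(p+w)\ge\Psi(p)+2\Re(\Psi_z(p)w)+\Re(\Psi_{zz}(p)w^2)
+\Psi_{z\bar z}(p)|w|^2-A|w|^3/r^3 .
\]
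Take $w=(\xi-1)p'$ with $p'\in\C$. The second and third terms have mean zero by
\eqref{xi}, and the fourth is non-negative because $\Psi$ is subharmonic. Hence
\[
\Psi(p)\le\E\Psi(p+(\xi-1)p')+Av^3|p'|^3/r^3 .
\]
Now change the coordinates of $\one$ into those of $\boldsymbol\xi$ one at a
time, applying this inequality conditionally on the coordinates already
changed.
\end{proof}

\section{Two properties of the random set}\label{random-section}

Assume \eqref{density} and put $\ve=\kappa/(D+1)$, so that $p_a\le N^{-\ve}$.
We write $\vp_a^+=\vp_a$ and $\vp_a^-=\overline{\vp_a}$. The symbol $x_a$
denotes any function $\Re(\omega_a\vp_a)$ with $|\omega_a|=1$. Bessel's
inequality for the systems $(\vp_a^\pm)$ gives
\begin{equation}\label{bessel}
\sum_a\left|\int Fx_a\right|^2\le\|F\|_2^2,\qquad
\|X_A\|_2^2\le\sum_{a\in A}|c_a|^2 .
\end{equation}

\subsection*{Products of few factors}

Fix $T\ge1$, and $t$ as in Section~\ref{jensen-section}.

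\begin{defn}
A function has complexity $m$ if it is a product of at most $m$ factors of the
following kinds, where all the parameters $z,z_j$ have modulus at most $T$:
\[
e^{i\Re(z\vp_a)},\qquad
1+\xi_\pm\big(e^{i\Re(z\vp_a)}-1\big)\ \text{ with }v|z|\le\tfrac12,\qquad
\exp\Big(-\Big(\sum_{j=1}^D\Re(z_j\vp_{a_j})\Big)^2\Big).
\]
\end{defn}

Let $B=\lceil(18D+4)/\ve\rceil$. It is important that $B$ does not depend on
$t$.

\begin{lem}\label{few}
If $N$ is large in terms of $D,T,t$, the following holds with probability at
least $1-1/N$. For every $1\le m\le N$, every $F$ of complexity $m$ and every
choice of the $x_a$,
\[
\#\left\{a\in R\ ;\ \Big|\int Fx_a\Big|>3N^{-\ve/4}m^{-1/2}\|F\|_2\right\}\le Bm .
\]
\end{lem}

\begin{proof}
Put $s=N^{-\ve/4}m^{-1/2}$. Consider first the functions $F'$ of complexity $m$
whose parameters lie in $N^{-3}(\Z+i\Z)$. There are at most $N^{9Dm}$ of them.
For each one, at most $2/s^2=2mN^{\ve/2}$ indices satisfy
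$\max_\pm|\int F'\vp_a^\pm|>s\|F'\|_2$. The probability that $R$ contains $Bm$
of these indices is at most
\[
\left(2eN^{-\ve/2}/B\right)^{Bm}\le N^{-(9D+2)m}.
\]
The sum over $F'$ and $m$ is at most $1/N$.

Given $F$, round the real and imaginary parts of its parameters towards zero to
obtain such an $F'$. Factors of the first two kinds have modulus at least
$1/2$, so every factor changes by a ratio $1+O(N^{-3})$. Thus
$|F'-F|\le|F|/N$. Since $1/N\le s$, the lemma follows.
\end{proof}

\subsection*{Correlation graphs}

Let $\cu$ be the set of all products $\vp_a^\pm\vp_b^\pm$, with independent
choices of sign. For $u\in\cu$ and $\rho\in(0,1)$, let $G(u,\rho)$ be the graph
joining distinct indices $a,b$ when $|\int u\vp_a^\pm\vp_b^\pm|\ge\rho$ for
some choice of signs. By Bessel's inequality its degrees are at most
$4/\rho^2$.

\begin{lem}\label{components}
Given $K$ and $\rho$, there is $K'=K'(K,\rho,D,\kappa)$ such that, for large
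$N$, the following holds with probability at least $1-1/N$. If $G$ is a union
of at most $K$ graphs $G(u,\rho)$, then at most $K'$ points of $R$ lie in
components of the induced graph $G[R]$ having more than $D$ points.
\end{lem}

\begin{proof}
Fix $G$. Its degrees are at most $d=4K/\rho^2$, so each index belongs to at
most $d^{2D}$ connected sets of size $D+1$. For such a set $C$ we have
$\prod_Cp_a\le\sum_Cp_a^{D+1}$. The expected number of them contained in $R$ is
therefore at most $d^{2D}N^{-\kappa}\le N^{-\kappa/2}$, and the probability
that $R$ contains $l$ disjoint ones is at most $N^{-\kappa l/2}$. There are at
most $N^{3K}$ graphs $G$. With $l=\lceil(6K+2)/\kappa\rceil$, this happens for
none of them, with probability at least $1-1/N$.

Take then a maximal disjoint family of connected $(D+1)$-subsets of $R$. Any
point of a component with more than $D$ points is within distance $D$ of this
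family. So $K'=l(D+1)(d+1)^D$ will do.
\end{proof}

\section{Gaussian behavior: The proof of Theorem~\ref{main}}\label{main-section}

Given coefficients, choose $x_a$ so that $\Re(c_a\vp_a)=|c_a|x_a$. Fix $T\ge1$
and a finite non-empty set $\ct\subset[-T,T]$. Choose $t$ so small that
\begin{equation}\label{tchoice}
q:=(D+5B+3)t\le\frac1{8D|\ct|}.
\end{equation}

\subsection{One step}

The next proposition finds a few terms that are almost orthogonal to the
exponential of all the others.

\begin{prop}\label{step}
For every $\zeta\in(0,1)$ there is $n_0$ such that, for $N>n_0$, the following
holds with probability at least $1-2/N$, for all coefficients. Suppose that
\begin{enumerate}
\item $I\subset R$ has $n>n_0$ elements, and $I$ is the disjoint union of $H$
and $W$, with $|H|\le tn$;
\item $|c_b|\le\alpha$ for $b\in W$, where
$n^{-1/2-\ve/8}\le\alpha\le2(tn)^{-1/2}$;
\item $V=\sum_CX_C^2$, for some family of disjoint sets $C$ of at most $D$
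indices.
\end{enumerate}
Then there is a set $J\subset W$ with $1\le|J|\le D$ such that
\[
\left|\int x_a\,e^{i\lambda X_{I\setminus J}-\lambda^2V/2}\right|\le\zeta\alpha
\qquad\text{for all }a\in J,\ \lambda\in\ct .
\]
\end{prop}

\begin{proof}
Put $M=\exp(4v^2T^2)$. A constant $M_1$, depending only on $D,T,t$, will appear
in \eqref{second}. We choose $\theta$ and then $\tau$ in $(0,1)$ so that
\begin{equation}\label{constants}
\theta\le\zeta^2,\qquad 2+M_1\le q\log(1/\theta),\qquad
5Av^3T^3M\sqrt\tau\le\theta^3 .
\end{equation}
Let $\rho=\tau/(2M)$ and $K=|\ct|\lceil2M/\tau\rceil$. We fix a set $R$ that
satisfies the conclusions of Lemmas~\ref{few} and~\ref{components}. From now on
$\E$ and $\PP$ refer to $\boldsymbol\xi$ only. The symbols $O$ and $o$ refer to
$n\to\infty$ with all the constants above fixed, and $n_0$ is chosen last.

For $\lambda\in\ct$, which we omit from the notation, let
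\[
h=e^{-\lambda^2V/2},\qquad
U_z=e^{i\lambda X_H}\prod_{b\in W}\left(1+z_b\big(e^{i\lambda|c_b|x_b}-1\big)\right),
\qquad F_z=hU_z,
\]
and $F=F_\one=he^{i\lambda X_I}$. With $\Delta_b=1-e^{-i\lambda|c_b|x_b}$ and
$\Delta_S=\prod_{b\in S}\Delta_b$, we have
\begin{equation}\label{expansion}
U_z=e^{i\lambda X_I}\sum_{S\subset W}\Delta_S\prod_{b\in S}(z_b-1),\qquad
\sum_S(2v)^{2|S|}\|\Delta_S\|_\infty^2\le M,
\end{equation}
because $|\Delta_b|\le T|c_b|$. For a bounded function $u$, set
\[
\nu(u)=\sum_S(2v)^{2|S|}\left|\int uF\Delta_S\right|^2 .
\]
Note that $\nu^{1/2}$ is a seminorm. Lemma~\ref{bonami} shows that, for every
hybrid,
\begin{equation}\label{fourth}
\E|U_{\boldsymbol\xi'}|^4\le M^2\ \text{ pointwise},\qquad
\E\left|\int uF_{\boldsymbol\xi'}\right|^4\le\nu(u)^2 .
\end{equation}

\subsubsection*{The candidates for $J$}
Call $u\in\cu$ heavy if $\nu(u)>\tau$. Take a maximal family $u_1,\ldots,u_g$
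of heavy functions with $|\int u_i\bar u_j|<\rho$ for $i\ne j$. Its Gram matrix
has norm at most $1+g\rho$, so
\[
g\tau\le\sum_i\nu(u_i)\le(1+g\rho)M,\qquad\text{whence}\qquad g\le2M/\tau .
\]
By maximality, every heavy $u$ satisfies $|\int u\bar u_i|\ge\rho$ for some
$i$. (For $u=u_i$, use $\|u\|_2^2\ge\nu(u)/M$.) Let $G$ be the union of the
graphs $G(\bar u_i,\rho)$ over all $i$ and all $\lambda\in\ct$. Since $x_ax_b$
is an average of unimodular multiples of the four functions
$\vp_a^\pm\vp_b^\pm$,
\begin{equation}\label{influence}
\nu(x_ax_b)\le\tau\ \text{ if $a\neq b$ are not adjacent},
\qquad\text{and}\qquad\sum_b\nu(x_ax_b)\le M .
\end{equation}
The second inequality comes from \eqref{bessel}.

Let $J_a$ be the component of $a$ in $G[W]$, and let $W_1$ be the set of
$a\in W$ with $|J_a|\le D$. By Lemma~\ref{components}, $|W\setminus W_1|\le K'$.
For $a\in W_1$, let $Y_a(z)$ be the polynomial obtained from $\int x_aF_z$ by
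setting $z_b=0$ for $b\in J_a$. If $z^a$ denotes $z$ with these coordinates
replaced by $1$, then
\begin{equation}\label{Ydef}
Y_a(z)=\int x_ae^{-i\lambda X_{J_a}}F_{z^a}.
\end{equation}
The number $Y_a(\one)$ is the integral in the statement, with $J=J_a$. We shall
show that it is small for most $a$.

\subsubsection*{Application of the Jensen inequality}
For $b\in W\setminus J_a$ and any hybrid $\boldsymbol\xi'$,
\[
\partial_bY_a(\boldsymbol\xi')=\int x_a\Delta_be^{-i\lambda X_{J_a}}F_{\boldsymbol\xi''},
\]
where $\boldsymbol\xi''$ is $\boldsymbol\xi'$ with the coordinates in
$J_a\cup\{b\}$ replaced by $1$. Moreover
\[
\left|\Delta_be^{-i\lambda X_{J_a}}-i\lambda|c_b|x_b\right|\le2DT^2\alpha^2 .
\]
It follows from \eqref{fourth} that
\[
\left(\E|\partial_bY_a(\boldsymbol\xi')|^4\right)^{1/4}
\le T\alpha\,\nu(x_ax_b)^{1/2}+2DT^2M^{1/2}\alpha^2 .
\]
By \eqref{influence}, the sum over $b\in W\setminus J_a$ of the cubes of the
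right hand side is at most $4T^3M\sqrt\tau\,\alpha^3+O(n\alpha^6)$. As
$n\alpha^3=o(1)$, this is at most $5T^3M\sqrt\tau\,\alpha^3$. We apply
Lemma~\ref{jensen} with $r=\theta\alpha$. In view of \eqref{constants},
\begin{equation}\label{applied}
\Psi(Y_a(\one))\le\E\Psi(Y_a(\boldsymbol\xi))+1,\qquad a\in W_1 .
\end{equation}

\subsubsection*{Simplification of $h$}
Write $V=\sum s_C(X_C^2/s_C)$, where $s_C=\sum_{a\in C}|c_a|^2$ and terms with
$s_C=0$ are omitted. This is a convex combination of $0$ and of functions with
values in $[0,D]$. Averaging $\lceil tn\rceil$ independent samples, we find
$V'\ge0$ with $\|V-V'\|_2\le D(tn)^{-1/2}$ such that $h'=e^{-\lambda^2V'/2}$
has complexity $\lceil tn\rceil$. Put $m=\lfloor5tn\rfloor$. Since $n\le N$,
the lower bound on $\alpha$ gives
\begin{equation}\label{negligible}
\|h-h'\|_2^2=o(n\alpha^2),\qquad N^{-\ve/4}m^{-1/2}=o(\alpha).
\end{equation}

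\subsubsection*{The sampled integrals are usually tiny}
We claim that
\begin{equation}\label{usually}
\sum_{a\in W_1}\PP\left(|Y_a(\boldsymbol\xi)|>\theta\alpha\right)\le qn .
\end{equation}
Except with probability $Dt$, the vector $\boldsymbol\xi$ already vanishes on
$J_a$, and then
\[
Y_a(\boldsymbol\xi)=\int x_ah'U_{\boldsymbol\xi}+\int x_a(h-h')U_{\boldsymbol\xi}.
\]
By Chebyshev's inequality and \eqref{fourth}, outside an event of probability
$2t$ at most $2tn$ coordinates of $\boldsymbol\xi$ are non-zero and
$\|U_{\boldsymbol\xi}\|_2^2\le M/t$. In that case $h'U_{\boldsymbol\xi}$ has
complexity $m$, because $vT\alpha\le1/2$. By Lemma~\ref{few} and
\eqref{negligible}, the first integral has modulus at most $\theta\alpha/2$ for
all but $5Btn$ indices $a\in R$. For the second integral, \eqref{bessel} and
\eqref{fourth} show that the expected number of $a$ for which its modulus
exceeds $\theta\alpha/2$ is at most
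\[
4M\|h-h'\|_2^2/(\theta\alpha)^2=o(n),
\]
which is less than $tn$. Adding these contributions we obtain \eqref{usually}.

\subsubsection*{The sampled integrals are not too large}
The function $h'e^{i\lambda X_H}$ has complexity $m$. By Lemma~\ref{few} and
\eqref{negligible}, we can remove at most $Bm\le qn$ points from $W_1$ so that,
on the remaining set $W_2$,
\[
\sum_{a\in W_2}\left|\int x_ahe^{i\lambda X_H}\right|^2\le n\alpha^2 .
\]
We pass from these integrals to $Y_a(\boldsymbol\xi)$ in three steps. First,
\eqref{bessel} gives
\[
\sum_a\left|\int x_a(F-he^{i\lambda X_H})\right|^2\le T^2\|X_W\|_2^2\le T^2n\alpha^2 .
\]
Next, the products $\prod_{b\in S}(\xi_b-1)$ are orthogonal, so by
\eqref{expansion} and \eqref{bessel},
\[
\sum_{a\in W_1}\E\left|\int x_a(F_{\boldsymbol\xi^a}-F)\right|^2
\le\sum_{S\ne\emptyset}v^{2|S|}\|\Delta_S\|_\infty^2
\le Mv^2T^2n\alpha^2 .
\]
Finally, \eqref{Ydef} and \eqref{fourth} give
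$\E|Y_a(\boldsymbol\xi)-\int x_aF_{\boldsymbol\xi^a}|^2\le M(TD\alpha)^2$.
Altogether
\begin{equation}\label{second}
\sum_{a\in W_2}\E|Y_a(\boldsymbol\xi)|^2\le M_1n\alpha^2,\qquad
M_1:=4\left(1+T^2+Mv^2T^2+MT^2D^2\right).
\end{equation}

\subsubsection*{Choice of $J$}
For every $z\in\C$,
\[
\Psi(z)\le1+2\log(1/\theta)\,\one_{\{|z|>\theta\alpha\}}+|z|^2/\alpha^2 .
\]
Combining this with \eqref{applied}, \eqref{usually}, \eqref{second} and
\eqref{constants}, we get
\[
\sum_{a\in W_2}\Psi(Y_a(\one))\le(2+M_1)n+2qn\log(1/\theta)\le3qn\log(1/\theta).
\]
If $|Y_a(\one)|>\zeta\alpha$, then $\Psi(Y_a(\one))>\log(1/\theta)$. So this
occurs for at most $3qn$ points of $W_2$, and for at most $4qn$ points of
$W_1$. The components in $W_1$ that contain such a point for some
$\lambda\in\ct$ cover at most $4D|\ct|qn\le n/2$ points, by \eqref{tchoice}.
But $|W_1|\ge n-tn-K'>n/2$. Any remaining component can be taken as $J$.
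\end{proof}

\subsection{The iteration}

Let $T=1/\eta$, and let $\ct$ be a finite set that is $\eta/4$-dense in
$[-T,T]$. Denote by $c_1^*\ge c_2^*\ge\cdots$ the numbers $|c_a|$ in decreasing
order, followed by zeros, and put
\[
\alpha_n=c^*_{\lfloor tn\rfloor+1}+n^{-1/2-\ve/8}.
\]
Then $\alpha_n\le2(tn)^{-1/2}$ and $\sum_n\alpha_n^2\le\Sigma$, where $\Sigma$
depends only on $t$ and $\ve$.

We start with $I=R$ and $V=0$. As long as $n=|I|>n_0$, we let $H$ consist of
$\lfloor tn\rfloor$ elements of $I$ with the largest coefficients, and apply
Proposition~\ref{step} with $\alpha=\alpha_n$. The resulting set $J$ becomes a
member of the partition, and we replace $(I,V)$ by $(I\setminus J,V+X_J^2)$.
For real $y$,
\[
|e^{iy}-e^{-y^2/2}-iy|\le|y|^3 .
\]
Therefore, for each $\lambda\in\ct$, this step changes
$\int e^{i\lambda X_I-\lambda^2V/2}$ by at most
\[
TD\zeta\alpha_n^2+(TD\alpha_n)^3 .
\]
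When $|I|\le n_0$ we stop and put $C_0=I$. No value of $n$ occurs twice, so the
total change is at most
\[
TD\Sigma\zeta+2(TD)^3\Sigma(tn_0)^{-1/2}.
\]
This is less than $\eta/2$ if we take $\zeta$ small and then $n_0$ large.

By \eqref{bessel}, both integrals in Theorem~\ref{main} are characteristic
functions of laws with second moment at most $1$. They are thus $1$-Lipschitz,
and the estimate on $\ct$ gives the required one on $[-T,T]$. For $N\le n_0$ we
simply take $C_0=R$. \qed

\section{Sequences of frequencies}\label{seq-section}

We now prove Theorem~\ref{seq}. The union bound in Lemma~\ref{few} requires
indices whose logarithms are comparable. We impose divisibility conditions to
make more distant frequencies almost independent.

\subsection*{Construction of the sequence}

Choose $\beta$ and an integer $m\ge2$ with
\[
\frac1{D+1}<\beta,\qquad\beta+2^{1-m}<1-\frac1\gamma .
\]
Let $N_i=2^{2^i}$. For $i>m$, let $R_i$ contain each multiple $a$ of $N_{i-m}$
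in $(N_{i-1},N_i]$ independently with probability $a^{-\beta}$. We have
$a^{-\beta}\le N_i^{-\beta/2}$. By Bourgain's Theorem there are $p\in(2,3]$ and
$K_0$, independent of $i$, such that with probability at least $1/2$
\begin{equation}\label{lambdap}
\|f\|_p\le K_0\|f\|_2\qquad\text{for all $f$ with spectrum in $R_i$.}
\end{equation}
We condition each $R_i$ on this event. The probability of an event that
involves $L$ of the sets is then multiplied by at most $2^L$.

Before conditioning, the expected number of points in a large dyadic interval
$(x/2,x]$ is at least $\frac12x^{1-\beta-2^{1-m}}$. By Chebyshev's inequality
and the Borel--Cantelli lemma, the increasing enumeration $(n_k)$ of
$\bigcup R_i$ almost surely satisfies $n_k=O(k^\gamma)$.

Fix $L$ and view $R_i\cup\cdots\cup R_{i+L-1}$ as a subset of the system
$e^{2\pi iax}$, $1\le a\le N=N_{i+L-1}$. Since
\[
\sum_{a>N_{i-1}}a^{-\beta(D+1)}=O\big(N_{i-1}^{1-\beta(D+1)}\big)
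\qquad\text{and}\qquad N_{i-1}=N^{2^{-L}},
\]
condition \eqref{density} holds for large $i$, with $\kappa$ depending on $L$.
The failure probabilities are summable. So almost surely, for every $L$ and
every rational $\eta$, the conclusion of Theorem~\ref{main} holds for all but
finitely many of these unions. We fix a sequence with all these properties.

\subsection*{Identification of the limit laws}

The sets $\cm_s$ are weakly compact, and $\cm_s*\cm_{s'}\subset\cm_{s+s'}$. Let
$X$ run through a sequence of sums with $\max|c_k|\to0$ whose laws converge to
$\mu$. Fix $L$ and $\delta>0$.

For each $X$ there are $m$ cyclically consecutive residue classes modulo $L+m$
such that the sets $R_i$ with $i$ in these classes carry at most $m/L$ of
$\sum|c_k|^2$. We delete these sets. This changes the characteristic function
by at most $|\lambda|\sqrt{m/L}$. What remains splits into groups of $L$
consecutive sets $R_i$, the first possibly shorter. We also delete the first
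few groups, letting their number tend to infinity so slowly that their sum
tends to $0$. Let $X_1,X_2,\ldots$ be the sums over the remaining groups, and
let $s_l$ be the sum of the $|c_k|^2$ occurring in $X_l$.

If $X_l$ ends with $R_i$, then $|X_l'|\le2\pi N_i^{3/2}$. All later groups have
period $1/N_{i+1}=N_i^{-2}$. Hence
\[
\left|\int e^{i\lambda\sum_{j\ge l}X_j}
-\int e^{i\lambda X_l}\int e^{i\lambda\sum_{j>l}X_j}\right|
\le2\pi|\lambda|N_i^{-1/2}.
\]
Summing, we see that the characteristic function of $\sum X_l$ is
$\prod_l\int e^{i\lambda X_l}+o(1)$.

At most $1/\delta$ groups have $s_l>\delta$. For each of them
Theorem~\ref{main} applies with $\sigma^2\le Ds_l$ and $X_{C_0}\to0$, so the
law of $X_l$ approaches $\cm_{Ds_l}$. For the other groups, Taylor's formula
and \eqref{lambdap} give
\[
\sum_{s_l\le\delta}\left|\int e^{i\lambda X_l}-e^{-\lambda^2s_l/4}\right|
\le C|\lambda|^p\sum_{s_l\le\delta}\|X_l\|_p^p\le C_L|\lambda|^p\delta^{p/2-1}.
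\]
Since $\sum s_l\le1$, passing to a subsequence we obtain a law in $\cm_D$ whose
characteristic function differs from that of $\mu$ by at most
\[
|\lambda|\sqrt{m/L}+C_L|\lambda|^p\delta^{p/2-1}.
\]
Let $\delta\to0$ and then $L\to\infty$. By compactness, $\mu\in\cm_D$. \qed

\section{Sharpness: The proof of Theorem~\ref{sharp}}\label{sharp-section}

Both parts use standard counting arguments: Szemer\'edi's proof of the cube
lemma, and the argument of K\H ov\'ari, S\'os and Tur\'an.

\subsection*{The exponent $1$}

Fix $d$ and $0<\delta<2^{-d}$. There are arbitrarily large $N$ for which the
set $A_0=\{n_k\}\cap[1,N]$ has at least $N^{1-\delta}$ elements. Put
$S_0=\{0\}$. Given $A_j$ and $S_j$, choose an integer $e_{j+1}\notin S_j-S_j$
that occurs most often as a difference in $A_j$, and set
\[
A_{j+1}=A_j\cap(A_j-e_{j+1}),\qquad S_{j+1}=S_j+\{0,e_{j+1}\}.
\]
Then $|A_{j+1}|\ge|A_j|(|A_j|-3^j)/(2N)$. For large $N$ the set $A_d$ is
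therefore non-empty, and the sequence contains a translate $a+S_d$, which has
$2^d$ distinct elements.

We run the Rudin--Shapiro recursion on this cube: $P_0=Q_0=1$ and
\[
P_{j+1}=P_j+e^{2\pi ie_{j+1}x}Q_j,\qquad Q_{j+1}=P_j-e^{2\pi ie_{j+1}x}Q_j .
\]
Then $|P_d|^2+|Q_d|^2=2^{d+1}$. The sum $X=2^{-d/2}\Re(e^{2\pi iax}P_d)$ has
coefficients $\pm2^{-d/2}$, and it satisfies $|X|\le\sqrt2$ and $\int X^2=1/2$.
Letting $d\to\infty$ along a subsequence, we obtain a limit law with compact
support and variance $1/2$. It is not a Gaussian mixture.

\subsection*{The exponents $D/(D+1)$}

Index the Walsh functions $w_a$ by $a\in\mathbb F_2^r$. There are at least
$(|R_N|-D)^{D+1}$ ordered $(D+1)$-tuples of distinct elements of $R_N$, and
only $N^D$ translation classes of tuples. Hence there is a set $S\ni0$ of $D+1$
elements such that the number of $b$ with $b+S\subset R_N$ tends to infinity.
Among these, choose $b_1,\ldots,b_l$ linearly independent modulo the span of
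$S$, with $l\to\infty$. Let
\[
g=\frac1{\sqrt{D+1}}\sum_{a\in S}w_a,\qquad
X=g\cdot\frac1{\sqrt l}\sum_{j=1}^lw_{b_j}.
\]
The functions $g,w_{b_1},\ldots,w_{b_l}$ are independent. There are finitely
many possible laws for $g$, so along a subsequence $X$ converges in law to
$gZ$. But $g^2=D+1$ with probability at least $2^{-D}$. The tails of $gZ$ are
thus heavier than those of any law in $\cm_D$. \qed

\section{An application to $L^p$ norms}\label{appl-section}

For simplicity we consider real coefficients and orthogonal functions with
values $\pm1$, such as the rows of a Hadamard matrix. Let $g_p$ be the $L^p$
norm of a standard normal variable.

\begin{thm}\label{norms}
Let $0<\beta<D/(D+1)$, $1\le p<2/\beta$ and $\eta>0$. There is $\delta>0$ such
that, for large $N$, a random set $R$ with $p_a=N^{\beta-1}$ has the following
property with probability at least $1-\eta$. Whenever $\sum_Rc_a^2=1$ and
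$\max|c_a|\le\delta$, the number $\|X_R\|_p$ is within $\eta$ of the interval
with endpoints $g_p$ and $D^{1/2-1/p}g_p$.
\end{thm}

\begin{proof}
By Bourgain's Theorem, with probability at least $1-\eta/2$ all the sums $X_R$
have $L^{2/\beta}$ norm bounded by a constant depending only on $\beta$ and
$\eta$. The laws satisfying such a bound form a weakly compact set, on which
the moments of orders $2$ and $p$ are continuous. By Theorem~\ref{main} and
compactness, it is enough to consider a law $\sigma Z$ with $\sigma^2\le D$ and
$\E\sigma^2=1$. Its $p$-th moment is $g_p^p\,\E\sigma^p$, and $\E\sigma^p$ lies
between $1$ and $D^{p/2-1}$.
\end{proof}

When $\beta<1/2$ the interval is a point. Divide $R$ in any way into blocks of
at least $\delta^{-2}$ elements, and add the functions in each block with
arbitrary signs. Every unit vector in the span of these block sums has
coefficients at most $\delta$. Hence, simultaneously for all choices of blocks
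and signs, the ratio of the $L^p$ and $L^2$ norms on this span is within $\eta$
of $g_p$.

\end{document}
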